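\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}

\title{On edges not in monochromatic copies of a fixed degenerate hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $H$, let $f_k(n,H)$ be the largest number of edges lying in no monochromatic copy of $H$ in a $k$-edge-coloring of $K_n^{(r)}$. Ma asked whether $f_k(n,H)=(k-1)\,ex(n,H)$ for bipartite graphs $H$ and large $n$. We prove that $f_k(n,H)=(k-1+o(1))\,ex(n,H)$ for every $r$, every $k$ and every $r$-partite $H$. The proof needs no information about the Tur\'an number beyond $ex(n,H)=o(n^r)$. For every bipartite graph $H$ we show that $f_k(n,H)$ equals, up to an additive constant, the largest size of a union of $k-1$ $H$-free graphs. Hence the upper bound in Ma's question always holds up to a constant, while an example shows that the lower bound can fail by order $\sqrt n$. For complete hypergraphs of uniformity at least three the answer is different: already with two colors it exceeds the Tur\'an number by a constant factor, and it is governed by Ramsey numbers.
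\end{abstract}

\section{Introduction}
Let $H$ be an $r$-uniform hypergraph, or {\it $r$-graph}. Throughout, $r\ge2$, $k\ge 2$, and $H$ has at least two edges. We write $f_k(n,H)$ for the maximum, over all $k$-edge-colorings of $K_n^{(r)}$, of the number of edges that lie in no monochromatic copy of $H$. Let $ex_j(n,H)$ be the maximum number of edges in a union of $j$ $H$-free $r$-graphs on the same $n$ vertices, so that $ex_1(n,H)=ex(n,H)$ is the Tur\'an number. Giving $k-1$ edge-disjoint $H$-free $r$-graphs their own colors, and all other edges the last color, shows that
\begin{equation}\label{equ:lower}
f_k(n,H)\ge ex_{k-1}(n,H).
\end{equation}

The subject began with the result of Erd\H{o}s, Rousseau and Schelp (see \cite{E97}) that $f_2(n,K_3)=ex(n,K_3)$ for large $n$. Keevash and Sudakov \cite{KS} obtained the same equality for edge-color-critical graphs and for $C_4$, and asked whether it holds for all graphs. Ma \cite{Ma} proved it for a large class of bipartite graphs. He also considered more colors and raised the following question.

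\begin{prob}[\cite{Ma}]\label{prob:Ma}
Is $f_k(n,H)=(k-1)\,ex(n,H)$ for every bipartite graph $H$ and all large $n$?
\end{prob}

Ma showed that $(k-1-o(1))\,ex(n,H)$ is always a lower bound. He proved the upper bound $(k-1)\,ex(n,H)$ for $H=C_4$, using the asymptotics of $ex(n,C_4)$, and for $k=3$ under condition \eqref{equ:weak} below. Liu, Pikhurko and Sharifzadeh \cite{LPS} proved that the equality holds up to an additive constant if $k=2$ or if $H$ is a tree. The constant cannot always be removed, as shown by the forests in \cite{LPS} and in Zhu et al.~\cite{Z+}. (For non-bipartite counterexamples to the question of Keevash and Sudakov, see Yuan \cite{Y}.) These results leave the asymptotic form of Problem \ref{prob:Ma} open for every $k\ge3$. For $k\ge4$ they cover only $C_4$ and trees.

Our main theorem settles the asymptotic problem for all bipartite graphs and all $k$, and in every uniformity. Recall that $H$ is {\it degenerate} if $ex(n,H)=o(n^r)$. By a theorem of Erd\H{o}s \cite{E64}, this happens exactly when $H$ is $r$-partite.

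\begin{theorem}\label{thm:main}
Let $H$ be an $r$-graph, let $n\ge|V(H)|$, and put $p=ex(n,H)/\binom nr$. Then
$$1-(1-p)^{k-1}\le \frac{ex_{k-1}(n,H)}{\binom nr}\le\frac{f_k(n,H)}{\binom nr}\le \frac{(k-1)p}{1-p}.$$
In particular, for every fixed $k$ and every $r$-partite $H$,
$$f_k(n,H)=(k-1)\,ex(n,H)+O\!\left(\frac{ex(n,H)^2}{n^r}\right)=(k-1+o(1))\,ex(n,H).$$
\end{theorem}

For $r\ge3$ this appears to be new even with two colors. We also obtain a version with a different forbidden hypergraph in each color (Corollary \ref{cor:off}).

For graphs we can say much more: the construction in \eqref{equ:lower} is optimal up to a constant. Given a bipartition $(A,B)$ of $H$ and a vertex $w\in A$, let $ex^*(n,H-w)$ be the maximum size of a bipartite graph with parts $L,R$, each of at most $n$ vertices, that has no copy of $H-w$ with $A\setminus\{w\}$ in $L$ and $B$ in $R$. Ma's condition is that
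\begin{equation}\label{equ:weak}
ex^*(n,H-w)=o(ex(n,H))\quad\text{for some such $(A,B)$ and $w$.}
\end{equation}
It holds for even cycles, and for $K_{s,t}$ with $2\le s\le t$ when $t>s^2-3s+3$ or $(s,t)\in\{(3,3),(4,7)\}$; see \cite{Ma}.

\begin{theorem}\label{thm:graph}
Let $H$ be a bipartite graph on $h$ vertices. For every $k$ and all sufficiently large $n$,
$$ex_{k-1}(n,H)\le f_k(n,H)\le ex_{k-1}(n,H)+2k^2h^3.$$
In particular $f_k(n,H)\le (k-1)\,ex(n,H)+O(1)$.

If $H$ contains a cycle and satisfies \eqref{equ:weak}, then $f_k(n,H)=ex_{k-1}(n,H)$ for large $n$. In this case a coloring is optimal if and only if some $k-1$ of its color classes are $H$-free and together have $ex_{k-1}(n,H)$ edges.
\end{theorem}

One cannot replace $ex_{k-1}(n,H)$ by $(k-1)\,ex(n,H)$ in the lower bound, even at the price of a constant.

\begin{prop}\label{prop:gap}
If $H$ is the disjoint union of two $4$-cycles, then $f_3(n,H)\le 2\,ex(n,H)-\sqrt n+O(1)$ for infinitely many $n$.
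\end{prop}

Finally, we show that degeneracy cannot be dropped from the asymptotic formula of Theorem \ref{thm:main}, even for two colors. Averaging over vertex-deleted colorings shows that $f_2(n,H)/\binom nr$ is non-increasing in $n$. Denote its limit by $\lambda(H)$, and the Tur\'an density of $H$ by $\pi(H)$. For complete graphs, $\lambda(K_t)=\pi(K_t)$ by \cite{KS}. This fails in every higher uniformity. Let $R_r(t,s)$ be the Ramsey number of $K_t^{(r)}$ versus $K_s^{(r)}$.

\begin{theorem}\label{thm:clique}
For all $t>r\ge3$ we have $\lambda(K_t^{(r)})>\pi(K_t^{(r)})$. If $t>(r-1)^2$ and $s=\lceil t/(r-1)\rceil$, then
$$\binom{R_r(t,t)-1}{r-1}^{-1}\le 1-\lambda(K_t^{(r)})\le \big(R_r(t,s)-1\big)^{1-r}.$$
\end{theorem}

For example, the standard probabilistic lower bound on $R_3(t,s)$ gives $1-\lambda(K_t^{(3)})\le 2^{-\Omega(t^2)}$, whereas $1-\pi(K_t^{(3)})\ge 2/t^2$.

Section 2 contains the proof of Theorem \ref{thm:main}. Theorem \ref{thm:graph} and Proposition \ref{prop:gap} are proved in Section 3, and Theorem \ref{thm:clique} in Section 4. We end with some open problems.

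\section{Degenerate hypergraphs}
Let $H_1,\dots,H_k$ be $r$-graphs, and fix a $k$-edge-coloring of $K_n^{(r)}$. An edge of color $i$ is called {\it NIM} if it lies in no copy of $H_i$ of color $i$. Let $G_i$ be the $r$-graph formed by the NIM edges of color $i$. Clearly $G_i$ is $H_i$-free. Outside Theorem \ref{thm:str} and Corollary \ref{cor:off}, all the $H_i$ are equal to $H$.

We deduce Theorem \ref{thm:main} from the following inequality. The idea is that the edges which are not NIM can be used to enlarge the $G_i$, and that a single extremal hypergraph, cut up by the coloring, supplies all $k$ enlargements. The averaging step is in the spirit of the no-homomorphism lemma of Albertson and Collins \cite{AC}. Similar inequalities are used for cross-intersecting families by Borg \cite{Borg} and by Wang and Zhang \cite{WZ}.

\begin{theorem}\label{thm:str}
Let $n\ge r$ and $N=\binom nr$. Every $k$-edge-coloring of $K_n^{(r)}$ satisfies
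$$\sum_{i=1}^k\frac{e(G_i)}{ex(n,H_i)}\le k-1+\frac1N\sum_{i=1}^k e(G_i).$$
\end{theorem}

\begin{proof}
Fix a color $i$, and let $J_i$ consist of the edges of color $i$ that are not NIM. For any $H_i$-free $r$-graph $F$ on the same vertex set, the $r$-graph
$$G_i\cup(F\cap J_i)$$
is $H_i$-free. Indeed, all its edges have color $i$, so a copy of $H_i$ in it cannot use an edge of $G_i$. The copy would therefore lie in $F$, which is impossible.

Let $F$ be an extremal $r$-graph for $H_i$ whose vertices are permuted uniformly at random. Each $r$-set belongs to $F$ with probability $ex(n,H_i)/N$. Since $G_i$ and $J_i$ are disjoint, taking expectations gives
$$e(G_i)+\frac{ex(n,H_i)}{N}\,e(J_i)\le ex(n,H_i).$$
Divide by $ex(n,H_i)$, sum over $i$, and use $\sum_i e(J_i)=N-\sum_i e(G_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $0<p<1$. The first inequality comes from Ma's random overlay \cite{Ma}: the union of $k-1$ independent random copies of an extremal $r$-graph contains each $r$-set with probability $1-(1-p)^{k-1}$. The second is \eqref{equ:lower}. For the third, apply Theorem \ref{thm:str} to an optimal coloring. With $x=f_k(n,H)/N$ it reads $x/p\le k-1+x$, that is, $x\le (k-1)p/(1-p)$.

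If $H$ is $r$-partite, then $p\to0$, and the two outer bounds are both $(k-1)p+O(p^2)$.
\end{proof}

\begin{coro}\label{cor:off}
Let $H_1,\dots,H_k$ be $r$-partite $r$-graphs and put $E_i=ex(n,H_i)$. The maximum number of NIM edges in a $k$-edge-coloring of $K_n^{(r)}$ is
$$(1+o(1))\Big(\sum_{i=1}^k E_i-\min_i E_i\Big).$$
\end{coro}

\begin{proof}
Put $x_i=e(G_i)/E_i\le1$. By Theorem \ref{thm:str}, $\sum_i(1-x_i)\ge1-o(1)$. Hence
$$\sum_i e(G_i)=\sum_i E_i-\sum_i(1-x_i)E_i\le\sum_iE_i-(1-o(1))\min_iE_i.$$
For the lower bound, omit a color with the smallest $E_i$ and overlay independent random extremal $r$-graphs for the others. The expected overlap of the $i$th and the $j$th is $E_iE_j/N=o(E_i)$. Give each covered edge the color of one $r$-graph containing it, and give the omitted color to the rest.
\end{proof}

\section{Bipartite graphs}
In this section $r=2$. Theorem \ref{thm:graph} rests on the following statement: a coloring with many NIM edges of every color is far from optimal.

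\begin{theorem}\label{thm:stab}
Let $H$ be a bipartite graph on $h$ vertices that contains a cycle, and let $n$ be sufficiently large. Suppose that a $k$-edge-coloring of $K_n$ satisfies one of the following:
\begin{itemize}
\item[(a)] $e(G_i)>2k^2h^3$ for every color $i$;
\item[(b)] $H$ satisfies \eqref{equ:weak}, and $e(G_i)>0$ for every color $i$.
\end{itemize}
Then $\sum_i e(G_i)\le (k-1-2^{-k-1})\,ex(n,H)$.
\end{theorem}

Classifying vertices by their edges to a bounded set built from NIM edges is an idea of Ma \cite{Ma}, and the use of stars and matchings in Claim 1 follows \cite{LPS}. The new ingredients are Claim 4 and the final count, which replace any knowledge of how $ex(n,H)$ grows.

\begin{proof}
Put $a=h$ in case (a) and $a=1$ in case (b), and let $m=(k-1)(a-1)+1\le kh$. In both cases $e(G_i)>2(m-1)mh$ for all $i$. As $H$ contains a cycle, we have $n=o(ex(n,H))$. An {\it $i$-neighbor} of $v$ is a vertex joined to $v$ in color $i$.

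Every edge of $K_{h,h}$ lies in a copy of $H$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $W$ is a set of $h$ $i$-neighbors of a vertex $u$, and some edge from $u$ to $W$ is NIM, then $W$ has fewer than $h$ common $i$-neighbors.
\end{itemize}
Indeed, otherwise $W$ and $h$ of its common $i$-neighbors, chosen to include $u$, would form a monochromatic $K_{h,h}$ containing a NIM edge.

\medskip
{\bf Claim 1}: For each color $i$ there are $m$ pairwise disjoint non-empty sets, each of size at most $h$ and each with at most $D=m(h+2)$ common $i$-neighbors.

The graph $G_i$ has a vertex of degree at least $mh$ or a matching with $m$ edges. Otherwise the at most $2(m-1)$ vertices of a maximal matching would meet all edges, giving $e(G_i)\le2(m-1)mh$. In the first case, split $mh$ neighbors of that vertex in $G_i$ into $m$ sets of size $h$ and apply $(*)$.

In the second case, let $u_1v_1,\dots,u_mv_m$ be the matching, and choose sets $W_1,\dots,W_m$ in turn. If $u_j$ has at most $D$ $i$-neighbors, take $W_j=\{u_j\}$. If not, let $W_j$ consist of $v_j$ and $h-1$ $i$-neighbors of $u_j$ that lie outside the matching and outside the earlier sets. This is possible because at most $2m+(m-1)h=D-h$ vertices are excluded, and $(*)$ applies to $W_j$. This proves Claim 1.

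\medskip
Let $S$ be the union of the $km$ sets from Claim 1, so $|S|\le kmh$. Put $\varepsilon=2^{-k}/(12k)$. Let $Y_i'$ be the set of vertices with at least $\varepsilon n$ $i$-neighbors, and let $Y_i''$ be the set of vertices with at least $a$ $i$-neighbors in $S$. Define
$$Y_i=Y_i'\cup Y_i'',\qquad I(v)=\{i: v\in Y_i\},\qquad \eta_i=\binom{|Y_i|}2\Big/\binom n2.$$

\medskip
{\bf Claim 2}: All but $O(1)$ vertices $v$ satisfy $|I(v)|\ge2$.

Discard $S$ and, for each color $i$, the common $i$-neighbors of each of its $m$ sets. At most $|S|+kmD$ vertices are discarded. Let $v$ be any other vertex. It has at least $(n-1)/k$ neighbors in some color $i$, so $v\in Y_i'$. It also sends an edge of a color other than $i$ to each of the $m$ disjoint sets chosen for $i$. By the choice of $m$, some $a$ of these edges have the same color $j\ne i$. Thus $v\in Y_j''$, proving Claim 2.

\medskip
{\bf Claim 3}: Only $o(ex(n,H))$ edges of $G_i$ meet $Y_i$.

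Let $M=\lceil2h/\varepsilon\rceil$, and suppose that a vertex $z$ has a set $U\subseteq Y_i'$ of $M$ neighbors in $G_i$. The degrees in color $i$ of the vertices of $U$ sum to at least $2hn$. So at least $hn/M$ vertices have $h$ or more $i$-neighbors in $U$. As $n$ is large, some $h$-subset of $U$ has $h$ common $i$-neighbors, contrary to $(*)$. Hence at most $Mn$ edges of $G_i$ meet $Y_i'$.

Now consider $Y_i''$. In case (a), suppose that $z$ has $h\binom{|S|}{h}$ neighbors in $G_i$ that belong to $Y_i''$. Then $h$ of them are joined in color $i$ to the same $h$-subset of $S$, again contrary to $(*)$. So $O(n)$ edges of $G_i$ meet $Y_i''$.

In case (b), $Y_i''$ is the union over $s\in S$ of the sets $Q_s$ of $i$-neighbors of $s$. Fix $s$, let $R$ be a uniformly random subset of $Q_s$, and let $L$ be the complement of $R\cup\{s\}$. An edge of $G_i-s$ that meets $Q_s$ joins $L$ to $R$ with probability $1/2$. The edges of $G_i$ between $L$ and $R$ contain no copy of $H-w$ with $A\setminus\{w\}$ in $L$ and $B$ in $R$. For such a copy has an edge, and adding $s$ to it would give a monochromatic $H$ containing a NIM edge. Therefore at most $2\,ex^*(n,H-w)+n$ edges of $G_i$ meet $Q_s$. Summing over $s\in S$ and using \eqref{equ:weak} proves Claim 3.

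\medskip
{\bf Claim 4}: $e(G_i)\le(1-\eta_i+o(1))\,ex(n,H)$.

Try to embed the components of $H$ into $G_i$ disjointly, one after another. Since $G_i$ is $H$-free, this fails at some component $F$. So $G_i-X$ is $F$-free for a set $X$ of fewer than $h$ vertices, and $F$ has an edge because $n>h$. Let $G'$ be obtained from $G_i$ by deleting all edges that meet $X\cup Y_i$. By Claim 3, $e(G_i)\le e(G')+o(ex(n,H))$.

A random set of $|Y_i|$ vertices in an $n$-vertex extremal graph for $F$ spans $\eta_i\,ex(n,F)$ edges on average. Hence there is an $F$-free graph on $Y_i$ with at least that many edges. Its union with $G'$ is $F$-free, because $F$ is connected and no edge of $G'$ meets $Y_i$. It follows that
$$e(G')\le(1-\eta_i)\,ex(n,F)\le(1-\eta_i)\,ex(n,H),$$
which proves Claim 4.

\medskip
It remains to estimate $\sum_i\eta_i$, which is the average of $|I(u)\cap I(v)|$ over all pairs $\{u,v\}$. If $I(u)\cap I(v)=\emptyset$ and $uv$ has color $i$, then $u$ or $v$ has fewer than $\varepsilon n$ $i$-neighbors. There are at most $k\varepsilon n^2$ such pairs, so their proportion is at most $3k\varepsilon=2^{-k}/4$. On the other hand, $I(v)$ takes at most $2^k$ values. By Claim 2 and convexity, a proportion at least $2^{-k}-o(1)$ of the pairs satisfy $I(u)=I(v)$ and $|I(u)|\ge2$. Consequently
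$$\sum_{i=1}^k\eta_i\ge1+\tfrac34\cdot2^{-k}-o(1).$$
Summing Claim 4 over all colors completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The lower bound is \eqref{equ:lower}. If $H$ is a forest, then $ex(n,H)\le hn$, so $p^2\binom n2\le(2+o(1))h^2$. Since $1-(1-p)^{k-1}\ge(k-1)p-\binom{k-1}2p^2$, Theorem \ref{thm:main} gives
$$f_k(n,H)-ex_{k-1}(n,H)\le\left(\frac{k-1}{1-p}+\binom{k-1}2\right)p^2\binom n2\le(k^2-k+o(1))h^2,$$
which suffices.

Suppose that $H$ contains a cycle, and take an optimal coloring. It has $(k-1-o(1))\,ex(n,H)$ NIM edges. By Theorem \ref{thm:stab}(a), some color, say $k$, has at most $2k^2h^3$ of them. The graphs $G_1,\dots,G_{k-1}$ are $H$-free, so together they have at most $ex_{k-1}(n,H)$ edges. This proves the upper bound.

If $H$ also satisfies \eqref{equ:weak}, then by Theorem \ref{thm:stab}(b) we may assume that $G_k$ is empty. Thus $f_k(n,H)=\sum_{i<k}e(G_i)=ex_{k-1}(n,H)$. If some edge $e$ of color $i<k$ were not NIM, then $G_i+e$ would be $H$-free, since a copy of $H$ in it would use a NIM edge. This contradicts the definition of $ex_{k-1}(n,H)$. So $G_1,\dots,G_{k-1}$ are entire color classes. Conversely, all edges of an $H$-free color class are NIM, so every coloring of the stated form is optimal.
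\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Write $\varphi(n)=ex(n,C_4)$, and recall that $\varphi(n)=(\frac12+o(1))n^{3/2}$ \cite{B66,ERS}. Adding a dominating vertex to a $C_4$-free graph shows that $ex(n,H)\ge\varphi(n-1)+n-1$.

\medskip
{\bf Claim}: If $n$ is large and $G$ is an $n$-vertex $H$-free graph with at least $\varphi(n-1)+n/2$ edges, then $G-v$ is $C_4$-free for some vertex $v$.

We may assume that $G$ contains a $4$-cycle $C$. Deleting any $4$-cycle leaves a $C_4$-free graph, so every $4$-cycle has a vertex of degree at least $n/8$. It is therefore enough to rule out two such vertices $u,v$.

The graph $G'=G-(V(C)\cup\{u,v\})$ is $C_4$-free and has $(\frac12-o(1))n^{3/2}$ edges. Its degrees satisfy $\sum_x\binom{d(x)}2\le\binom n2$, and hence $\sum_x(d(x)-\sqrt n)^2=o(n^2)$. Let $\alpha=1/20$, and let $T$ be any set of $\lfloor\alpha n\rfloor$ vertices of $G'$. By the Cauchy--Schwarz inequality, the degrees in $T$ sum to $(\alpha+o(1))n^{3/2}$. If $G'[T]$ had maximum degree at most one, then $(\alpha+o(1))n^{3/2}$ edges would leave $T$. By convexity there would be at least $(\frac{\alpha^2}{1-\alpha}-o(1))\frac{n^2}2>\binom{|T|}2$ paths of length two with both ends in $T$, giving a $4$-cycle in $G'$. So every such $T$ contains a path of length two. Choosing two disjoint sets $T$, in the neighborhoods of $u$ and of $v$, yields a copy of $H$ in $G$. This proves the claim.

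\medskip
Let $F_1,F_2$ be edge-disjoint $H$-free graphs with $ex_2(n,H)$ edges in total. If one of them has fewer than $\varphi(n-1)+n/2$ edges, then $ex_2(n,H)\le2\,ex(n,H)-n/2+1$. Otherwise the claim gives vertices $v_1,v_2$ such that each $F_i-v_i$ is $C_4$-free. If $v_1=v_2$, then
$$ex_2(n,H)\le2\varphi(n-1)+n-1\le 2\,ex(n,H)-(n-1).$$
If $v_1\ne v_2$, then
$$ex_2(n,H)\le2\varphi(n-2)+2n-3\le2\,ex(n,H)-2\big(\varphi(n-1)-\varphi(n-2)\big).$$
We have $\varphi(n-1)-\varphi(n-2)\ge\sqrt n/2$ infinitely often, since otherwise $\varphi(n)\le(\frac13+o(1))n^{3/2}$. For all large $n$ with this property, $ex_2(n,H)\le2\,ex(n,H)-\sqrt n$. Theorem \ref{thm:graph} finishes the proof.
\end{proof}

\section{Complete hypergraphs}
We use de Caen's bound \cite{dC}: for $t>r$,
\begin{equation}\label{equ:dC}
\pi(K_t^{(r)})\le1-\binom{t-1}{r-1}^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clique}]
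In any $2$-edge-coloring, every set of $R_r(t,t)$ vertices contains a monochromatic $K_t^{(r)}$, and so contains an edge that is not NIM. Applying \eqref{equ:dC} to the $r$-graph of NIM edges gives the lower bound on $1-\lambda(K_t^{(r)})$.

For the constructions, split the vertices into $m$ nearly equal parts $V_1,\dots,V_m$. Call a red-blue coloring {\it good} if every monochromatic $K_t^{(r)}$ lies inside one part. If good colorings exist for all $n$, then $1-\lambda(K_t^{(r)})\le m^{1-r}$. If also $m\ge t-r+1$, then $\lambda(K_t^{(r)})>\pi(K_t^{(r)})$ by \eqref{equ:dC}, because for $t>r\ge3$
$$\binom{t-1}{r-1}=\prod_{j=1}^{r-1}\frac{t-r+j}{j}<(t-r+1)^{r-1}.$$
The following three constructions cover all cases.

\medskip
{\bf (1).} Let $t>(r-1)^2$, so that $s\ge r$, and let $m=R_r(t,s)-1\ge t-1$. Fix a coloring $\chi$ of the $r$-subsets of $\{1,\dots,m\}$ with no red $K_t^{(r)}$ and no blue $K_s^{(r)}$. Color the edges inside a part red, the edges meeting $r$ parts according to $\chi$, and all other edges blue.

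A blue $K_t^{(r)}$ has at most $r-1$ vertices in each part. So it meets at least $s$ parts, contrary to the choice of $\chi$. A red $K_t^{(r)}$ cannot meet $t$ parts, so it has two vertices in one part. If it had a vertex in another part, then any of its edges through these three vertices would be blue. Hence the coloring is good. This proves the upper bound on $1-\lambda(K_t^{(r)})$, and it covers the case $r=3$, $t\ge5$.

\medskip
{\bf (2).} Let $t=r+1$ and $m=2$. Color an edge $e$ by the parity of $|e\cap V_1|$. If a $t$-set meets both parts, then deleting a vertex of $V_1$ and deleting a vertex of $V_2$ give edges of different colors. So the coloring is good.

\medskip
{\bf (3).} Let $r\ge4$, $t\ge r+2$ and $m=t-r+1$. Define $g(1),\dots,g(r)$ to be $1,0,1,0,\dots,1,0$ if $r$ is even, and $1,0,0,1,0,\dots,1,0$ if $r$ is odd. This sequence begins and ends with $1,0$, has no two consecutive ones, and has no three consecutive zeros. Give an edge the color $g(j)$, where $j$ is its number of vertices in the first part that it meets.

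Let $T$ be a $t$-set whose non-empty intersections with the parts have sizes $n_1,\dots,n_\ell$, in order, where $2\le \ell\le m$. Suppose first that $n_1\ge2$. Among the edges in $T$, the parameter $j$ takes every value from $\max\{1,r-t+n_1\}$ to $\min\{n_1,r\}$. This interval is $\{1,2\}$ if $n_1=2$, it is $\{r-1,r\}$ if $n_1=t-1$, and otherwise it has at least three elements. In each case $g$ is not constant on it.

Now suppose that $n_1=1$. Then $T$ contains an edge of color $g(1)=1$. Since $t>m$, there is a least index $q$ with $n_q\ge2$. Let $U$ be obtained from $T$ by deleting its first $q-1$ singleton intersections. If $q=\ell$, then $U$ lies in one part and $|U|\ge t-m+1=r$, so it contains an edge of color $g(r)=0$. If $q<\ell$, then $|U|\ge r+1$ and $U$ meets at least two parts. The parameter $j$ then takes two consecutive values on the edges in $U$, so one of these edges has color $0$. Thus $T$ is never monochromatic, and the coloring is good.
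\end{proof}

\section{Concluding remarks}
The proof of Theorem \ref{thm:main} uses only that a group acts transitively on the objects being colored and preserves the forbidden configurations. It therefore applies to other degenerate problems. For instance, the maximum number of points lying in no monochromatic affine line in a $k$-coloring of $\mathbb F_3^n$ is $k-1+o(1)$ times the size of a largest cap set.

We have not characterized the graphs for which the equality in Problem \ref{prob:Ma} holds exactly. For graphs that contain a cycle and satisfy \eqref{equ:weak}, Theorem \ref{thm:graph} reduces this to packing: for large $n$, the equality holds if and only if $K_n$ contains $k-1$ edge-disjoint extremal graphs for $H$. We do not know whether such a packing exists when $H=K_{3,3}$ and $k=3$. It would also be interesting to find an analogue of Theorem \ref{thm:graph} for hypergraphs.

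Construction (2) gives $\lambda(K_4^{(3)})\ge3/4$, while \eqref{equ:dC} gives $\pi(K_4^{(3)})\le2/3$. Its NIM edges form a balanced complete bipartite $3$-graph, in close analogy with the theorem of Erd\H{o}s, Rousseau and Schelp. We know of no better coloring, and we ask whether $\lambda(K_4^{(3)})=3/4$.

\end{document}
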